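# A short proof that the KPZ equation is locally fractional Brownian in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das proved that, for a large class of initial data, the KPZ height at a fixed point is a multiple of a fractional Brownian motion of index $1/4$ plus a remainder whose $\beta$-Hölder seminorm has all moments for $\beta<2/5$. His proof uses tail bounds that rest on exact formulas and the KPZ line ensemble. We give a short proof from classical inequalities. It treats all initial data at once and gives every $\beta<1/2$.

## 1. Introduction

Let $\xi$ be space-time white noise on $\mathbb R^2$, with its natural filtration. Write $p(t,x)=p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for $t>0$, and set $p=0$ for $t\le0$. For space-time points $z,w$ put $p^z(w)=p(z-w)$.

Call a nonzero positive measure $\mu$ on $\mathbb R$ *admissible* if
$$m(t,x):=\int p_t(x-y)\,\mu(dy)<\infty\qquad\text{for all }t>0,\ x\in\mathbb R.$$
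Let $Z$ be the mild solution of $\partial_tZ=\frac12\partial_x^2Z+Z\xi$ started from $\mu$:
$$Z(z)=m(z)+\int p^zZ\,d\xi .$$
We set $Z=m=0$ at times $t\le 0$, so the noise at negative times does not affect $Z$. The Cole–Hopf solution of the KPZ equation at the origin is $\mathcal H_t=\log Z(t,0)$. We write $[\,\cdot\,]_\beta$ for the $\beta$-Hölder seminorm on $[1/T,T]$, and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ for $q\ne0$.

**Theorem A** (Das [9, Theorem 1.2]). *Let $\mu$ be one of the following:*

1. *$\delta_0$;*
2. *$e^{B(x)}dx$, where $B$ is a two-sided Brownian motion independent of $\xi$;*
3. *$e^{f(x)}dx$, where $f:\mathbb R\to\mathbb R\cup\{-\infty\}$ is deterministic and measurable, $f(x)\le\lambda(1+|x|)^{2-\delta}$, and $f\ge-\kappa$ on a subinterval of $[-M,M]$ of length $\theta$. Here $\theta,\delta,\lambda,\kappa,M>0$.*

*Let $T>1$, $k\ge2$ and $0<\beta<2/5$. Then $\mathcal H$ can be coupled with a standard fractional Brownian motion $\mathfrak B$ of Hurst index $1/4$ so that $\mathbb E\,[\mathcal H-(2/\pi)^{1/4}\mathfrak B]_\beta^k<\infty$.*

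We prove the following stronger statement. Define
$$\mathfrak B_t=(\pi/2)^{1/4}\,\xi\big(p^{(t,0)}-p^{(0,0)}\big),\qquad R_t=\mathcal H_t-(2/\pi)^{1/4}\mathfrak B_t,\qquad \Lambda=\frac{m(5T,0)}{m(1/T,0)} .$$

**Theorem B.** *The process $\mathfrak B$ is a standard fractional Brownian motion of index $1/4$. Let $T>1$ and $k\ge2$.*

*(i) There is $C=C(k,T)$ such that, for every deterministic admissible $\mu$,*
$$\|R_t-R_s\|_k\le C\Lambda^2|t-s|^{1/2},\qquad s,t\in[1/T,T].$$

*(ii) Let $\mu$ be admissible, possibly random and independent of $\xi$, and suppose that $\Lambda$ has all positive moments. Then $\mathbb E[R]_\beta^k<\infty$ for every $0<\beta<1/2$.*

*(iii) Every $\mu$ in Theorem A satisfies the hypothesis of (ii).*

### Previous work

Khoshnevisan, Swanson, Xiao and Zhang [13] linearized the temporal increments of $Z$ for constant initial data. They froze the integrand on a single time window, which gave the exponent $2/5$. Das extended their argument to general data and to $\log Z$. For this he used the moment and tail estimates of Corwin–Ghosal [6] and the spatial increment estimates of Corwin–Ghosal–Hammond [7]. I know of no other proof of Theorem A. Recent linearization results on intervals [11] and for rough noise [21] also build on [13].

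On the circle, with continuous initial data, Hairer and Pardoux [10] obtained a pathwise linearization with every time exponent below $1/2$, using regularity structures. Negative moments of $Z$ have been obtained in several ways; see [6, 12, 16, 18].

### What is new

The proof has three simplifications.

* **One second-moment computation gives all positive and negative moments.** We apply hypercontractivity and reverse hypercontractivity to the solution with a larger noise strength. No KPZ tail estimate is needed.
* **One cutoff handles all initial data.** The initial measure and the noise outside a box contribute a term that is Lipschitz in $L^k$. This removes the growth weights and the separate narrow-wedge estimates.
* **One two-term identity gives the linearization.** Summed over dyadic time slabs, it replaces the six-term decomposition and the optimization of exponents in [9].

Theorem B also improves on Theorem A in the exponent, in the class of data, and in the explicit dependence on the data.

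Several ideas are borrowed. Freezing the integrand comes from [13], and doing so on dyadic scales is in the spirit of stochastic sewing [15]. The process $\mathfrak B$ comes from the pinned string of Mueller and Tribe [19]. Comparing noise strengths by forward hypercontractivity appears in [14]. I have not seen the reverse inequality used in this way, but for discrete polymers a different Gaussian inequality bounds negative moments by the second moment; see [8, Proposition 2.4].

## 2. Standard tools

We quote four classical facts.

**Construction of the solution** [2, 4; see also 1, §2]. Put $Z_0=m$ and $Z_{n+1}(z)=\int p^zZ_n\,d\xi$. For deterministic $\mu$, the variable $Z_n(z)$ lies in the $n$th Wiener chaos. For each $\gamma>0$, the solution driven by $\gamma\xi$ is $Z^{(\gamma)}=\sum_n\gamma^nZ_n$. It is adapted, continuous for $t>0$, and nonnegative.

**Burkholder–Davis–Gundy (BDG)** [5, Lemma 2.3]. For predictable $\Phi$ and $k\ge2$,
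$$\Big\|\int\Phi\,d\xi\Big\|_k^2\le4k\int\|\Phi(w)\|_k^2\,dw .$$

**Hypercontractivity and its reverse** (Nelson [20], Borell [3]; see also [17]). For $0<\rho<1$, let $\Pi_\rho$ be the Ornstein–Uhlenbeck operator, which multiplies the $n$th chaos by $\rho^n$. Let $F\ge0$ be a square-integrable function of $\xi$, and suppose $\rho^2\le(r-1)/(q-1)$. Then
$$\|\Pi_\rho F\|_q\le\|F\|_r\quad\text{if }1<r<q,\qquad\qquad \|\Pi_\rho F\|_q\ge\|F\|_r\quad\text{if }q<r<1 .$$
We use only $(r,q)=(2,k)$ and $(r,q)=(1/2,-k)$. These cases pass from finite-dimensional Gaussian space to white noise by conditioning on finitely many coordinates and applying Fatou's lemma.

**Kolmogorov's criterion** [22, Theorem I.2.1]. If $\|X_t-X_s\|_k\le K|t-s|^{1/2}$ on $[1/T,T]$ and $0<\beta<1/2-1/k$, then $X$ has a version with $\mathbb E[X]_\beta^k<\infty$.

## 3. Proof of Theorem B

Until Step 6, $\mu$ is deterministic. Constants $C$ depend only on $k$ and $T$, and each estimate is proved for every $k\ge2$. Multiplying $\mu$ by a constant changes neither $\Lambda$ nor the increments of $\mathcal H$. We therefore assume
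$$m(z_*)=1,\qquad z_*=(5T,0).$$

### Step 1. The fractional Brownian motion

For $z=(t,x)$ and $z'=(t',x')$ put $\tau=|t-t'|$, $h=|x-x'|$ and $d(z,z')=(\sqrt\tau+h)^{1/2}$. Apply Plancherel's theorem in space and then integrate over time. With $N$ a standard normal variable, this gives
$$\|p^z-p^{z'}\|_{L^2(\mathbb R^2)}^2=\frac1\pi\int_{\mathbb R}\frac{1-e^{-\tau\omega^2/2}\cos h\omega}{\omega^2}\,d\omega=\mathbb E|h+\sqrt\tau N|\le d(z,z')^2. \tag{1}$$
The second equality uses $\int_{\mathbb R}(1-\cos a\omega)\,\omega^{-2}d\omega=\pi|a|$.

For $h=0$ the value in (1) is $\sqrt{2\tau/\pi}$. So $\mathfrak B$ is a centered Gaussian process with $\mathfrak B_0=0$ and $\mathbb E(\mathfrak B_t-\mathfrak B_s)^2=|t-s|^{1/2}$, as claimed. We take its continuous version.

### Step 2. Positive and negative moments

**Lemma 1.** *For $z=(t,x)$ with $0<t\le5T$,*
$$\|Z(z)\|_k\le C\,m(z),\qquad \|1/Z(z)\|_k\le C/m(z),\qquad \int (p^zm)^2\,dw\le C\,m(z)^2 .$$

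*Proof.* If $\mu=\delta_y$, then $Z_n(z)$ is the iterated integral of the kernel $\prod_{i=0}^np(w_{i+1}-w_i)$, where $w_0=(0,y)$ and $w_{n+1}=z$. Use Itô's isometry, the identity $p_r^2=(4\pi r)^{-1/2}p_{r/2}$, the semigroup property and Dirichlet's integral. With $s_0=0$ and $s_{n+1}=t$, they give
$$\|Z_n(z)\|_2^2=p_{t/2}(x-y)\int_{0<s_1<\dots<s_n<t}\frac{ds_1\cdots ds_n}{\prod_{i=0}^n\sqrt{4\pi(s_{i+1}-s_i)}}=c_n(t)\,p_t(x-y)^2,$$
where $c_n(t)=\sqrt\pi\,(t/4)^{n/2}/\Gamma(\frac{n+1}2)$.

For general $\mu$ the kernel is integrated against $\mu(dy)$, so Minkowski's inequality gives $\|Z_n(z)\|_2^2\le c_n(t)\,m(z)^2$. The case $n=1$ is the third claim.

Now take $\gamma^2=2(k+1)$ and $F=Z^{(\gamma)}(z)/m(z)$. Then
$$F\ge0,\qquad \mathbb EF=1,\qquad \mathbb EF^2\le A:=\sum_n\gamma^{2n}c_n(5T)<\infty,\qquad \Pi_{1/\gamma}F=\frac{Z(z)}{m(z)} .$$
Hölder's inequality, applied to $F=F^{1/3}F^{2/3}$, gives $1=(\mathbb EF)^3\le\|F\|_{1/2}\,\mathbb EF^2$. Hypercontractivity and its reverse therefore yield
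$$\Big\|\frac{Z(z)}{m(z)}\Big\|_k\le\|F\|_2\le\sqrt A,\qquad \Big\|\frac{Z(z)}{m(z)}\Big\|_{-k}\ge\|F\|_{1/2}\ge\frac1A .$$
These are the first two claims. ∎

### Step 3. Cutting off

For $n=1,2,3$ let $Q_n=[\frac1{nT},nT]\times[1-n,n-1]$. Thus $Q_1$ is the time segment of interest, and $Q_n$ lies in the interior of $Q_{n+1}$. Write
$$U=Z\mathbf 1_{Q_3},\qquad Z(z)=S(z)+\int p^zU\,d\xi,\qquad S(z)=m(z)+\int_{Q_3^c}p^zZ\,d\xi. \tag{2}$$

**Lemma 2.** *We have*
$$\|S(z)-S(z')\|_k\le C|z-z'|\qquad\text{for }z,z'\in Q_2, \tag{3}$$
$$\|U(w)-U(z)\|_k\le C\,d(w,z)\qquad\text{for }z\in Q_1,\ w\in\mathbb R^2. \tag{4}$$

*Proof.* For $z,z'\in Q_2$ and $w=(s,y)\notin Q_3$ with $s\ge0$, we claim that
$$|p^z(w)-p^{z'}(w)|\le C|z-z'|\,p^{z_*}(w). \tag{5}$$
The left side vanishes if $s\ge2T$, so let $s<2T$. As $z$ ranges over $Q_2$, the point $(r,v)=z-w$ stays at distance at least $1/(6T)$ from the origin, which is the only singularity of $p$. Moreover $r\le2T$ and $|v+y|\le1$. The gradient of $p$ vanishes there if $r\le0$, while for $r>0$,
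$$|\nabla p(r,v)|\le Cr^{-3/2}e^{-9v^2/(20r)}\le Ce^{-v^2/(5T)}\le Ce^{-y^2/(6T)}\le Cp_{5T-s}(y).$$
The mean value theorem gives (5).

Integrating (5) at $s=0$ against $\mu$ gives $|m(z)-m(z')|\le C|z-z'|$. By BDG, (5) and Lemma 1,
$$\Big\|\int_{Q_3^c}(p^z-p^{z'})Z\,d\xi\Big\|_k^2\le C|z-z'|^2\int(p^{z_*}m)^2\,dw\le C|z-z'|^2 .$$
This proves (3).

For $(t,x)\in Q_3$ we have $p_t(x-y)\le Cp_{5T}(y)$ for all $y$, so $m\le C$ on $Q_3$. By Lemma 1, $\sup_w\|U(w)\|_k\le C$. This proves (4) for $w\notin Q_2$, since $d(w,z)$ is then bounded below. For $w\in Q_2$, use (2), (3), BDG and (1):
$$\|U(w)-U(z)\|_k\le C|w-z|+C\|p^w-p^z\|_{L^2}\le C\,d(w,z).\qquad∎$$

### Step 4. Linearization

Fix $z=(t,0)$ and $z'=(t+\varepsilon,0)$ in $Q_1$, with $\varepsilon>0$. Put $g=p^{z'}-p^z$, so that $\xi(g)=(2/\pi)^{1/4}(\mathfrak B_{t+\varepsilon}-\mathfrak B_t)$.

**Lemma 3.** $\ \big\|\int gU\,d\xi-U(z)\,\xi(g)\big\|_k\le C\sqrt\varepsilon$.

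*Proof.* Let $r_j=2^j\varepsilon$. Partition $(-\infty,t+\varepsilon]$ into the intervals
$$I_0=(t-\varepsilon,t+\varepsilon],\qquad I_j=(t-r_j,\,t-r_j/2]\quad(j\ge1).$$
Put $g_j=g\mathbf 1_{I_j\times\mathbb R}$ and $U_j=U(t-r_j,0)$. The variable $U_j$ is measurable at the left endpoint of $I_j$, so it can be moved inside a stochastic integral over that slab. Hence
$$E_j:=\int g_jU\,d\xi-U(z)\,\xi(g_j)=\int g_j\,(U-U_j)\,d\xi+\big(U_j-U(z)\big)\,\xi(g_j).$$

By (4), $\|U_j-U(z)\|_{2k}^2\le C\sqrt{r_j}$, and $\|U(s,y)-U_j\|_k^2\le C(\sqrt{r_j}+|y|)$ for $s\in I_j$. Apply BDG to the first term. For the second, use Cauchy–Schwarz and $\|\xi(g_j)\|_{2k}\le C\|g_j\|_{L^2}$. This gives
$$\|E_j\|_k^2\le CJ_j,\qquad J_j:=\iint g_j(s,y)^2\,(\sqrt{r_j}+|y|)\,dy\,ds .$$

For $j=0$, use $g^2\le(p^z)^2+(p^{z'})^2$ together with $\int p_u^2\,dy\le u^{-1/2}$ and $\int p_u^2|y|\,dy\le1$. Then
$$J_0\le2\int_0^{2\varepsilon}\big(\sqrt{\varepsilon/u}+1\big)\,du\le C\varepsilon .$$

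For $j\ge1$ and $s\in I_j$, both $t-s$ and $t+\varepsilon-s$ lie in $[r_j/2,2r_j]$. Since $|\partial_up_u(y)|\le Cu^{-3/2}e^{-y^2/(4u)}$, the mean value theorem gives $|g_j|\le C\varepsilon r_j^{-3/2}e^{-y^2/(8r_j)}$. The integrals over $s$ and $y$ each contribute a factor at most $Cr_j$, so
$$J_j\le C\varepsilon^2/r_j=C2^{-j}\varepsilon .$$

Finally, $\sum_jg_j=g$ in $L^2(\mathbb R^2)$ and $\sup_w\|U(w)\|_{2k}<\infty$. Hence $\sum_jE_j$ converges in $L^k$ to the variable in the lemma. Its norm is at most $C\sqrt\varepsilon\sum_j2^{-j/2}$. ∎

### Step 5. Taking the logarithm

Let $a=Z(z)$ and $b=Z(z')$. The function $u\mapsto\sqrt u\,m(u,0)$ is nondecreasing. Hence $1/m\le T\Lambda$ on $Q_1$, and $\Lambda\ge1/(\sqrt5\,T)$. By (2) and Lemmas 1–3, for every $k\ge 2$,
$$\|1/a\|_k+\|1/b\|_k\le C\Lambda,\qquad \|b-a\|_k\le C\varepsilon^{1/4},\qquad \|b-a-a\,\xi(g)\|_k\le C\varepsilon^{1/2}.$$

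We have $\frac{b-a}b\le\log\frac ba\le\frac{b-a}a$, and the two bounds differ by $\frac{(b-a)^2}{ab}$. Therefore
$$|R_{t+\varepsilon}-R_t|=\Big|\log\frac ba-\xi(g)\Big|\le\frac{|b-a-a\,\xi(g)|}{a}+\frac{(b-a)^2}{ab}.$$
Hölder's inequality gives $\|R_{t+\varepsilon}-R_t\|_k\le C(\Lambda+\Lambda^2)\sqrt\varepsilon\le C\Lambda^2\sqrt\varepsilon$. This proves (i).

### Step 6. Conclusion

We now drop the normalization of $\mu$. If $\mu$ is random and independent of $\xi$, apply (i) conditionally on $\mu$. Since $C$ does not depend on $\mu$,
$$\|R_t-R_s\|_k\le C\|\Lambda^2\|_k\,|t-s|^{1/2}.$$
Given $\beta<1/2$, Kolmogorov's criterion gives a continuous version $\tilde R$ with $\mathbb E[\tilde R]_\beta^k<\infty$ for all large $k$, and hence for all $k$. Almost surely, $Z(t,0)=\exp(\tilde R_t+(2/\pi)^{1/4}\mathfrak B_t)$ at all rational $t\in[1/T,T]$. By continuity this holds throughout the interval, so $\tilde R=R$. This proves (ii).

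For (iii), the measures in cases 1 and 3 of Theorem A are deterministic and admissible, so $\Lambda$ is a finite constant. In case 3 it is even bounded in terms of $T$ and the five parameters: the growth condition bounds $m(5T,0)$, and $m(1/T,0)\ge\theta e^{-\kappa}p_{1/T}(M)$.

In case 2, $\mu$ is almost surely admissible because $B(x)=o(|x|)$ as $|x|\to\infty$. For real $q$ with $|q|\ge1$, Jensen's inequality gives
$$\mathbb E\,m(t,0)^q\le\int p_t(y)\,\mathbb Ee^{qB(y)}\,dy=\int p_t(y)\,e^{q^2|y|/2}\,dy<\infty .$$
By Cauchy–Schwarz, $\Lambda$ has all moments. This proves Theorem B, and with it Theorem A. ∎
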